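# A short proof of the classification of SU(2)-abelian Seifert manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sivek and Zentner classified the closed orientable Seifert manifolds all of whose $SU(2)$-representations have abelian image. We give a short elementary proof. When the base is a sphere, one choice of conjugacy classes works for any number of singular fibers, and the two exceptional bases appear as the equality cases of an estimate for a $3\times3$ Gram determinant. We also shorten the proof of the companion classification of Sol manifolds.

## 1. Introduction

A closed connected 3-manifold $Y$ is *$SU(2)$-abelian* if every homomorphism $\pi_1(Y)\to SU(2)$ has abelian image. We reprove the main theorem of Sivek and Zentner.

**Theorem 1** ([SZ, Theorem 1.2]). *A closed orientable Seifert fibered 3-manifold $Y$ is $SU(2)$-abelian if and only if one of the following holds:*

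- (a) *$Y$ is $S^3$, a lens space, $S^1\times S^2$ or $T^3$;*
- (b) *$Y$ is $\mathbb{RP}^3\#\mathbb{RP}^3$;*
- (c) *$Y$ has base orbifold $S^2(2,4,4)$;*
- (d) *$Y$ has base orbifold $S^2(3,3,3)$, and $|H_1(Y;\mathbb Z)|$ is even or infinite;*
- (e) *$Y$ is a circle bundle over $T^2$ with nonzero even Euler number.*

### Previous proofs

The difficulty lies in the bases $S^2(\alpha_1,\dots,\alpha_n)$ with $n\ge3$.

For $n=3$, Sivek and Zentner first derive the four spherical triangle inequalities [SZ, Lemma 2.4]. They then check them for one choice of angles when all $\alpha_k\ge3$, for a different choice when some $\alpha_k=2$, and again for $(3,3,3)$ [SZ, Propositions 2.5, 2.8, 2.10].

For $n\ge4$, they classify the orbifold groups that have non-abelian representations and treat the remaining bases by induction. The tuples $(2,3,3,3)$, $(3,3,3,3)$ and $(2,2,4,4)$ need separate constructions [SZ, Theorems 2.6, 2.11]. Detcherry, Kalfagianni and Sikora [DKS, Lemma 3.3] later handled $n\ge4$ by a single induction, which even yields infinitely many characters. It rests on the triangle inequalities and the angle estimates of [SZ].

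The simplest earlier proof of Theorem 1 that I know is that of [SZ], with [DKS] substituted for $n\ge4$.

### What is new

Only the proof is new. It makes four simplifications.

1. **One choice of conjugacy classes.** We send the regular fiber to $i^{\alpha}=\pm1$, where $\alpha$ is the least even multiplicity, if there is one. We then make every other trace as small as possible in absolute value. This rule replaces all the constructions above, and orbifold groups are never used.
2. **No triangle inequalities and no induction.** With this choice, the case $n\ge4$ is an explicit formula. The case $n=3$ comes down to $1-\frac12-\frac12=0$ and $1-\frac34-\frac14=0$, which correspond to $(2,4,4)$ and $(3,3,3)$.
3. **Base $\mathbb{RP}^2$ with at most one singular fiber.** One explicit representation replaces the argument through double covers, $S^2\times\mathbb R$ geometry and prism manifolds.
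4. **Sol manifolds.** Section 5, which Theorem 1 does not need, classifies them without quadratic forms or class number tables.

Several ingredients are borrowed. The idea of taking traces near zero appears in [SZ, Proposition 2.8] for the triples $(2,p,q)$. The correspondence between representations and spherical polygons is standard [Tr], [MP, §2.1], and the determinant (2) is the classical Fricke polynomial (see [FL, §6]). Apart from item 3, Section 4 follows [SZ, §3]. Every statement about representations is proved below. We quote only standard descriptions of Seifert and Sol manifolds.

## 2. Conventions

We identify $SU(2)$ with the unit quaternions in $\mathbb R^4$, so that $\langle p,q\rangle=\operatorname{Re}(p^{-1}q)$. Two unit quaternions are conjugate exactly when their real parts agree. They commute exactly when their imaginary parts are linearly dependent. Hence the centralizer of any $q\ne\pm1$ is a circle, and only $\pm1$ centralize a non-abelian subgroup.

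We use the standard description of a Seifert fibration of a closed orientable $Y$ [JN, Theorems 1.5, 6.1]. It consists of a closed surface $F$, with $g$ handles or $g$ crosscaps, and coprime pairs $(\alpha_k,\beta_k)$ for $1\le k\le n$, whose order is immaterial. We may assume that $n\geq 1$ and that either all $\alpha_k\ge2$, or $n=\alpha_1=1$. In the latter case $Y$ is a circle bundle with Euler number $-\beta_1$.

The group $\pi_1(Y)$ has generators $h,c_1,\dots,c_n$, together with the usual generators for $F$. The relations are
$$
[h,c_k]=1,\qquad c_k^{\alpha_k}h^{\beta_k}=1,\qquad c_1\cdots c_n\,w=1, \tag{1}
$$
together with the following.

- If $F$ is orientable, then $w=[a_1,b_1]\cdots[a_g,b_g]$, and $h$ commutes with all $a_l,b_l$.
- If $F$ is non-orientable, then $w=a_1^2\cdots a_g^2$, and $a_lha_l^{-1}=h^{-1}$ for all $l$.

In particular, if $F$ is orientable, every non-abelian representation sends $h$ to $\pm1$.

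We also use two standard identifications.

- **(I)** If $F=S^2$ and $n\le2$, then $Y$ is a union of two solid tori. It is therefore $S^3$, a lens space or $S^1\times S^2$.
- **(II)** Let $F=\mathbb{RP}^2$ and $n=1$. If $\beta_1=\pm1$, then $Y$ is a lens space [JN, Theorem 5.1], [GL]. If $\beta_1=0$, then $\alpha_1=1$ and $Y$ is the double of the orientable $I$-bundle over $\mathbb{RP}^2$, so $Y=\mathbb{RP}^3\#\mathbb{RP}^3$.

The manifolds in (a) are $SU(2)$-abelian because their fundamental groups are abelian. So is the manifold in (b): its group $\mathbb Z/2*\mathbb Z/2$ is generated by involutions, and these must map to $\pm1$. It remains to go through the fibrations not covered by (I) and (II).

## 3. Base $S^2$

In this section $F=S^2$ and $n\ge3$, so all $\alpha_k\ge2$. For $\varepsilon=\pm1$ put
$$
C_k(\varepsilon)=\{\operatorname{Re}z \;:\; z\in\mathbb C,\ z^{\alpha_k}=\varepsilon^{\beta_k}\}.
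$$

**Lemma 2.** *There is a non-abelian representation with $h\mapsto\varepsilon$ if and only if there are unit vectors $p_0,p_1,\dots,p_n=p_0$ in $\mathbb R^4$ that span a space of dimension at least $3$ and satisfy $\langle p_{k-1},p_k\rangle\in C_k(\varepsilon)$ for all $k$.*

*Proof.* Every unit quaternion is conjugate to a complex number. So by (1), a representation with $h\mapsto\varepsilon$ is a tuple of unit quaternions $q_k$ with $\operatorname{Re}q_k\in C_k(\varepsilon)$ and $q_1\cdots q_n=1$.

Left multiplication is orthogonal, so we may assume $p_0=1$. The substitution $p_k=q_1\cdots q_k$ then matches tuples with closed polygons, and $\operatorname{Re}q_k=\langle p_{k-1},p_k\rangle$. The $p_k$ generate the same group as the $q_k$. This group is abelian exactly when the imaginary parts of the $p_k$ span at most a line, that is, when $1,p_1,\dots,p_n$ span at most a plane. ∎

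**Lemma 3.** *After reordering the fibers, one can choose $\varepsilon$ and $t_k\in C_k(\varepsilon)$ as follows.*

- **Odd case.** *If all $\alpha_k$ are odd, then $|t_k|\le\frac12$ for all $k$, with equality only if $\alpha_k=3$.*
- **Even case.** *Otherwise $t_1=0$ and $t_k^2\le\frac12$ for all $k$, with equality only if $(\alpha_1,\alpha_k)=(2,4)$.*

*Proof.* In the odd case take either sign. In the even case let $\alpha_1$ be the least even multiplicity, and take $\varepsilon=i^{\alpha_1}$. Let $t_k$ be an element of $C_k(\varepsilon)$ of least absolute value. The solutions of $z^{\alpha_k}=\varepsilon^{\beta_k}$ are $\alpha_k$ equally spaced points on the unit circle.

- If $\alpha_k$ is odd, the solutions and their negatives are $2\alpha_k$ equally spaced points. One of these is within angle $\pi/(2\alpha_k)$ of $i$, so $|t_k|\le\sin\frac{\pi}{2\alpha_k}\le\frac12$. Equality forces $\alpha_k=3$.
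- If $\alpha_k$ is even and equal to $\alpha_1$, then $\beta_k$ is odd. So $i$ is a solution and $t_k=0$.
- If $\alpha_k$ is even and greater than $\alpha_1$, some solution is within angle $\pi/\alpha_k$ of $i$, so $|t_k|\le\sin\frac{\pi}{\alpha_k}\le\frac1{\sqrt2}$. Equality forces $\alpha_k=4$, and hence $\alpha_1=2$. ∎

We now look for a polygon as in Lemma 2 with $\langle p_{k-1},p_k\rangle=t_k$.

### Four or more singular fibers

Work in the unit sphere of $\mathbb R^3$. Let $p_0=p_n$ be the north pole. Place $p_2,\dots,p_{n-2}$ on the equator, with $p_k$ at angle $\arccos t_k$ from $p_{k-1}$ for $3\le k\le n-2$. Lemma 3 gives $t_1^2+t_2^2\le\frac12$ and $t_{n-1}^2+t_n^2\le1$, so we can set
$$
\begin{aligned}
p_1&=t_1\,p_0+t_2\,p_2+\sqrt{1-t_1^2-t_2^2}\;\,p_0\times p_2,\\
p_{n-1}&=t_n\,p_0+t_{n-1}\,p_{n-2}+\sqrt{1-t_{n-1}^2-t_n^2}\;\,p_0\times p_{n-2}.
\end{aligned}
$$
Each line is an expansion in an orthonormal basis, so these are unit vectors with the required inner products. The first square root is nonzero, so $p_0,p_1,p_2$ are linearly independent. Thus $Y$ is not $SU(2)$-abelian.

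### Three singular fibers

The Gram matrix of $p_0,p_1,p_2$ is now prescribed. Its determinant is
$$
\Delta=\det\begin{pmatrix}1&t_1&t_3\\ t_1&1&t_2\\ t_3&t_2&1\end{pmatrix}
=1-t_1^2-t_2^2-t_3^2+2t_1t_2t_3. \tag{2}
$$
A real symmetric matrix is the Gram matrix of independent vectors exactly when it is positive definite. So Lemma 2 and Sylvester's criterion give:

> A non-abelian representation exists if and only if there are $\varepsilon$ and $t_k\in C_k(\varepsilon)$ with all $|t_k|<1$ and $\Delta>0$.

Take the $t_k$ of Lemma 3.

- In the even case, $\Delta=1-t_2^2-t_3^2\ge1-\frac12-\frac12=0$. Equality is possible only for the triple $(2,4,4)$.
- In the odd case, $\Delta\ge1-\frac34-\frac14=0$. Equality is possible only for the triple $(3,3,3)$.

So for every other triple, $Y$ is not $SU(2)$-abelian. For these two triples we consider all choices of $\varepsilon$ and $t_k\in C_k(\varepsilon)$ with $|t_k|<1$.

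**The triple $(2,4,4)$.** All $\beta_k$ are odd. Since $C_1(1)=\{\pm1\}$, we must take $\varepsilon=-1$. Then $t_1=0$ and $t_2^2=t_3^2=\frac12$, so $\Delta=0$. Thus $Y$ is $SU(2)$-abelian. This is (c).

**The triple $(3,3,3)$.** For each $\varepsilon$ the only choice is $t_k=-\varepsilon^{\beta_k}/2$. With $\beta=\beta_1+\beta_2+\beta_3$, this gives
$$
\Delta=\tfrac14\,(1-\varepsilon^{\beta}).
$$
Thus $Y$ is $SU(2)$-abelian exactly when $\beta$ is even. The group $H_1(Y;\mathbb Z)$ is presented by the four relations $3c_k+\beta_kh=0$ and $c_1+c_2+c_3=0$, whose determinant is $-9\beta$. So it has order $9|\beta|$ if $\beta\ne0$, and is infinite if $\beta=0$. This is (d).

## 4. Other bases

If $g\ge2$, send $(a_1,b_1,a_2,b_2)\mapsto(i,j,i,j)$ when $F$ is orientable, and $(a_1,a_2)\mapsto(i,j)$ when it is not. Send all other generators to $1$. Since $[i,j]=i^2=j^2=-1$, this is a non-abelian representation.

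Now let $g=1$, so that $w=[a_1,b_1]$ or $w=a_1^2$. The identities
$$
e^{i\theta}=[e^{i\theta/2},j]=(e^{i\theta/2})^2
$$
and their conjugates show that $w$ can take any value in $SU(2)$. Hence every assignment
$$
h\mapsto-1,\qquad c_k\mapsto\text{a conjugate of }e^{i\pi\beta_k/\alpha_k} \tag{3}
$$
extends to a representation. There are three cases.

**$n\ge2$.** The images of $c_1$ and $c_2$ in (3) are not $\pm1$, so we can choose them not to commute.

**$n=1$ and $F=T^2$.** In (3), the image of $[a_1,b_1]=c_1^{-1}$ is nontrivial unless $\alpha_1=1$ and $\beta_1$ is even. In that exceptional case $[a_1,b_1]=h^{\beta_1}$. A non-abelian representation would send $h$ to $\pm1$ and so $[a_1,b_1]$ to $1$. All generators would then have commuting images, a contradiction. So $Y$ is $SU(2)$-abelian exactly when the fibration is a circle bundle with even Euler number. This gives $T^3$ and (e).

**$n=1$ and $F=\mathbb{RP}^2$.** By (II) we may assume $|\beta_1|\ge2$. The assignment
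$$
a_1\mapsto j,\qquad c_1\mapsto-1,\qquad h\mapsto e^{i\pi\alpha_1/\beta_1}
$$
satisfies all the relations, because conjugation by $j$ inverts unit complex numbers. It is non-abelian because $\alpha_1/\beta_1$ is not an integer.

This completes the proof of Theorem 1. ∎

## 5. Sol manifolds

A closed orientable geometric 3-manifold that is not hyperbolic is Seifert fibered or has Sol geometry [Sc, Theorem 5.3]. So the next theorem completes the classification in [SZ] for the non-hyperbolic geometries. The representations we use are those of [SZ, §4], described without coordinates. The count of conjugacy classes uses the classical Latimer–MacDuffee idea of viewing a lattice with an endomorphism as a module.

**Theorem 4** ([SZ, Theorem 4.1]). *There are exactly three closed orientable $SU(2)$-abelian Sol manifolds. They are the torus bundles over $S^1$ whose monodromy is conjugate in $GL(2,\mathbb Z)$ to one of*
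$$
\begin{pmatrix}-3&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}-3&1\\2&-1\end{pmatrix},\qquad
\begin{pmatrix}-3&4\\2&-3\end{pmatrix}.
$$

*Proof.* By [Sc, Theorem 5.3], a closed orientable Sol manifold $Y$ is either a union of two twisted $I$-bundles over the Klein bottle, or a torus bundle whose monodromy $\phi\in SL(2,\mathbb Z)$ has trace $\tau$ with $|\tau|>2$. Let $A\cong\mathbb Z^2$ be the fundamental group of the gluing torus or of the fiber.

**Unions of $I$-bundles.** Here $\pi_1(Y)=K_1*_AK_2$, where $K_l=\langle a_l,b_l\mid b_la_lb_l^{-1}=a_l^{-1}\rangle$ and each pair $(a_l,b_l^2)$ is a basis of $A$. The classes of $b_1^2$ and $b_2^2$ in $A/2A$ are nonzero, so they are equal or form a basis. Hence some homomorphism $\chi\colon A\to\{\pm1\}$ sends both to $-1$.

The assignments $a_l\mapsto\chi(a_l)$, $b_1\mapsto i$, $b_2\mapsto j$ define representations of $K_1$ and $K_2$ that both restrict to $\chi$ on $A$. They glue to a non-abelian representation.

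**Torus bundles.** Here $\pi_1(Y)=A\rtimes_\phi\langle s\rangle$. Let $\rho$ be a non-abelian representation. Then $\rho(A)$ is abelian and not central, so its centralizer is a circle, which we may take to be $U(1)\subset\mathbb C$. The element $\rho(s)$ normalizes this circle and does not lie in it, so it inverts it. Thus $\chi=\rho|_A$ satisfies $\chi\circ\phi=\chi^{-1}$ and $\chi^2\ne1$. Conversely, any such $\chi\colon A\to U(1)$ extends to a non-abelian representation by $s\mapsto j$.

These $\chi$ are the characters of order greater than $2$ of the group $A/(\phi+I)A$, which is finite because $\det(\phi+I)=\tau+2\neq0$. So $Y$ is $SU(2)$-abelian exactly when $2A\subset(\phi+I)A$, that is, when
$$
2(\phi+I)^{-1}=\frac{2}{\tau+2}\operatorname{adj}(\phi+I)
$$
is an integer matrix. Taking determinants, this forces $\tau+2$ to divide $4$. The condition therefore holds exactly when
$$
\tau=-3,\qquad\text{or}\quad\tau=-4,\qquad\text{or}\quad\tau=-6\ \text{ and }\ \phi\equiv I \pmod 2.
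$$
The three listed matrices realize these three cases.

It remains to see that each case is a single conjugacy class. Put $\omega=\phi+2I$ in the first two cases and $\omega=\frac12(\phi+3I)$ in the third. This is an integer matrix, and by Cayley–Hamilton $\omega^2$ equals $\omega+I$, $3I$ or $2I$ respectively. So $\mathbb Z[\omega]$ is isomorphic to one of the Euclidean domains $\mathbb Z[\frac{1+\sqrt5}2]$, $\mathbb Z[\sqrt3]$, $\mathbb Z[\sqrt2]$.

The $\mathbb Z[\omega]$-module $A$ is finitely generated and torsion-free of rank one, hence free. So $A$ has a $\mathbb Z$-basis $v,\omega v$. In this basis the matrix of $\omega$, and therefore that of $\phi$, depends only on $\tau$.

Finally, the three manifolds are distinct, because the torsion subgroup of $H_1(Y;\mathbb Z)$ has order $|\det(\phi-I)|=5,6,8$ respectively. ∎
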